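\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HOH}{\mathsf{HH}}
\newcommand{\tra}{\mathsf{T}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\opp}{\mathsf{opp}}
\newcommand{\CEnd}{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\newcommand{\CHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\RHom}{\mathop{\mathsf{RHom}}\nolimits}
\newcommand{\End}{\mathop{\mathsf{End}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Tr}{\mathop{\mathsf{Tr}}\nolimits}
\newcommand{\Cone}{\mathop{\mathsf{Cone}}\nolimits}
\newcommand{\Ker}{\mathop{\mathsf{Ker}}\nolimits}
\renewcommand{\Im}{\mathop{\mathsf{Im}}\nolimits}

\theoremstyle{plain}
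\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The bar kernel and Hochschild homology]{The bar kernel and Hochschild homology of semiorthogonal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kuznetsov's theorem expressing the Hochschild cohomology
and homology of an admissible subcategory of the derived category of a smooth projective
variety through the kernel of its projection functor. Both invariants are read off from one
explicit complex on the square of the variety, and the projection kernel is compared with
this complex by a formal argument about idempotents. The proof works over any field. It uses
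no mutations, no base change for semiorthogonal decompositions, and no equivalence between
kernels and DG-functors. We also obtain short proofs of the existence of projection kernels
and of the additivity of Hochschild homology.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology and homology of a smooth projective variety $X$ can be described
geometrically, by means of the structure sheaf $\CO_\Delta$ of the diagonal~\cite{S,W}, or
algebraically, by means of the DG-algebra of endomorphisms of a generator of $\D^b(X)$.
The algebraic description makes sense for every component $\CA$ of a semiorthogonal
decomposition of $\D^b(X)$. Its geometric counterpart was found by
Kuznetsov~\cite[Theorem~4.5 and Proposition~4.6]{K1}. If $P$ is the kernel of the projection
onto $\CA$, $P^\tra$ is its transpose, and $S$ is the kernel of the Serre functor, then
\begin{equation}\label{main-eq}
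\begin{aligned}
\HOH^\bullet(\CA) &\cong \Hom^\bullet(P,P),\\
\HOH_\bullet(\CA) &\cong \HH^\bullet(X\times X,P\otimes P^\tra) \cong \Hom^\bullet(P,P\circ S).
\end{aligned}
\end{equation}
Our aim is to derive these formulas directly from the standard properties of derived functors.

The original proof uses the base change theorem of~\cite{K2} to decompose $\D^b(X\times X)$,
constructs the dual decomposition by mutations, and locates $P$ in the exterior product of $\CA$
with the dual of the corresponding component. A generator of $\CA$ is then carried through
the mutations in order to embed bimodules into this product, and the image of the diagonal
bimodule has to be identified with $P$. Nowadays one can instead argue with projectors and
traces in $\infty$-categories of functors; see~\cite[\S\S3--4]{Pe} for the formalism
and~\cite[\S7.2]{KSZ} for such an argument in another setting. To return to kernels one then
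needs the equivalence between kernels and functors of To\"en~\cite{T} and
Ben-Zvi--Francis--Nadler~\cite{BFN}, which already contains the comparison of algebra with
geometry that is at stake in~\eqref{main-eq}. Explicit versions of this comparison are
laborious. The one in~\cite[\S2]{K3} involves cosimplicial categories, the Eilenberg--Zilber map
and edgewise subdivision, and the one in~\cite{LS} involves new enhancements built from two kinds
of \v Cech resolutions.

We observe that no general comparison is needed. Let $E$ be a generator of $\CA$ and consider
endomorphisms of $E\oplus\CO_X$ with coefficients in the \v Cech algebra of $X$.
The DG-algebra $C = \RHom(E,E)$ then consists of square matrices, while $E$ and $E^\vee$ are
represented by columns and rows. The bar resolution of $C$ gives a complex
$$
R = p_2^*E^\vee \otimes_C^{\mathbf L} p_1^*E
$$
on $X\times X$, which we call {\sf the bar kernel}. Its endomorphisms are $\HOH^\bullet(C)$ by the
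K\"unneth formula. A column times a row is a matrix, and this identifies the cohomology of
the restriction of $R$ to the diagonal with $\HOH_\bullet(C)$. A row times a column is a scalar,
and this gives a morphism $R \to \CO_\Delta$ which makes $R$ a projector onto $\CA$.
The only compatibility to be checked is the associativity of matrix multiplication.

In general $R$ differs from $P$. But they are two idempotents with the same image:
$$
P\circ R \cong R, \qquad R\circ P \cong P.
$$
This forces them to have the same endomorphisms and the same trace, and~\eqref{main-eq} follows
with the help of one vanishing lemma. Thus the dual decomposition never appears.

Several of the ideas below are borrowed. Sending bimodules to kernels by tensoring with an
exterior product is the method of~\cite{K1}, based on the d\'evissage of~\cite{Ke}.
The closest construction to ours is in~\cite{K3}, where a \v Cech enhancement is used and the
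second factor is the ordinary dual. The idempotent property of bar complexes is well known
for bimodules, see~\cite{GHW,H}. So is the cyclic invariance of traces, see~\cite{CW,Po},
and Lemma~\ref{thick} rests on the familiar truncated resolution of the diagonal, cf.~\cite{BV}.
Our contribution is the computation with rows and columns, and the shorter route to the
results of~\cite{K1} which it opens.

\medskip

Section~\ref{prelim} fixes the notation and collects elementary facts about kernels.
In Section~\ref{sec-bar} we construct the bar kernel; no other section involves computations
with DG-algebras. Section~\ref{sec-proj} treats the projection kernels, and
Section~\ref{sec-main} proves~\eqref{main-eq}. In Section~\ref{sec-add}, which is not needed
for~\eqref{main-eq}, we recover the additivity theorem~\cite[Theorem~7.3]{K1}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

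Throughout, $X$ is a smooth projective variety of dimension $n$ over an arbitrary field $\kk$.
We write $\D(X)$ for the unbounded derived category of quasicoherent sheaves and
$\D^b(X)\subset\D(X)$ for the bounded derived category of coherent sheaves. Objects of $\D^b(X)$
are compact in $\D(X)$ and are represented by bounded complexes of vector bundles.
Functors are derived unless the contrary is stated, and signs follow the Koszul rule.
We put $\End^\bullet(F) = \Hom^\bullet(F,F)$. An object is {\sf generated} by a class of objects
if it is obtained from them by finitely many shifts, cones and passages to direct summands.

\subsection{Semiorthogonal components and their Hochschild invariants}

We fix a semiorthogonal decomposition
$$
\D^b(X) = \langle \CA_1,\dots,\CA_m\rangle.
$$
So $\Hom^\bullet(\CA_j,\CA_i) = 0$ for $j>i$, and each $F\in\D^b(X)$ admits a chain
$0 = F_m \to \dots \to F_0 = F$ with $\alpha_i(F) := \Cone(F_i\to F_{i-1}) \in \CA_i$.
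By semiorthogonality the chain is unique and functorial. The {\sf projection functor} $\alpha_i$
is the identity on $\CA_i$ and kills the other components. Every admissible subcategory occurs as a
component of such a decomposition.

For a DG-algebra $C$ put $C^e = C\otimes_\kk C^\opp$ and
$$
\HOH^\bullet(C) = \End^\bullet_{\D(C^e)}(C),\qquad
\HOH_\bullet(C) = H^\bullet(C\otimes^{\mathbf L}_{C^e}C).
$$
Following~\cite{K1}, one defines $\HOH^\bullet(\CA_i)$ and $\HOH_\bullet(\CA_i)$ by taking
$C = \RHom(E,E)$ for a generator $E$ of~$\CA_i$. In \emph{loc.\ cit.} the generator is
required to be strong; we allow any generator.

\subsection{Kernels and traces}

A {\sf kernel} is an object $K\in\D(X\times X)$. Its pullback under the exchange of the factors
is denoted by $K^\tra$. We put $\CO_\Delta = \Delta_*\CO_X$, $S = \Delta_*\omega_X[n]$, and
$$
\Phi_K(F) = p_{1*}(K\otimes p_2^*F),\qquad
K\circ L = p_{13*}(p_{12}^*K\otimes p_{23}^*L).
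$$
The convolution $\circ$ is a monoidal structure with unit $\CO_\Delta$. It is exact and commutes
with direct sums in each argument, and $\Phi_{K\circ L}\cong\Phi_K\Phi_L$. We reserve the
symbol $\circ$ for convolution and write composition as juxtaposition. Base change and the
projection formula give
\begin{equation}\label{box}
K\circ(F\boxtimes G)\cong\Phi_K(F)\boxtimes G,\qquad
(F\boxtimes G)\circ K\cong F\boxtimes\Phi_{K^\tra}(G),
\end{equation}
as well as $K\circ S\cong K\otimes p_2^*\omega_X[n]$ and
$\Delta^*(K\circ L)\cong p_{1*}(K\otimes L^\tra)$. By the last formula
the {\sf trace} $\Tr(K) := \HH^\bullet(X,\Delta^*K)$ satisfies
\begin{equation}\label{cyc}
\Tr(K\circ L)\cong\HH^\bullet(X\times X,K\otimes L^\tra)\cong\Tr(L\circ K).
\end{equation}

For $K\in\D^b(X\times X)$ let $K^! = (K^\vee\otimes p_2^*\omega_X[n])^\tra$.
By Grothendieck duality $\Phi_{K^!}$ is right adjoint to $\Phi_K$, and
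$\CO_\Delta^!\cong\CO_\Delta$. Since $K^\vee\otimes(L\circ S)\cong L\otimes(K^!)^\tra$,
formula~\eqref{cyc} yields
\begin{equation}\label{serre}
\Hom^\bullet(K,L\circ S)\cong\Tr(L\circ K^!)\cong\Tr(K^!\circ L).
\end{equation}

The next lemma lets us test statements about kernels on their functors.

\begin{lemma}\label{thick}
Every kernel $K$ is generated by the objects $\Phi_K(F)\boxtimes G$ with $F,G\in\D^b(X)$.
In particular:

\noindent$(i)$ if $\Phi_K$ vanishes on $\D^b(X)$, then $K=0$;

\noindent$(ii)$ if $\Phi_K$ preserves $\D^b(X)$, then $K\in\D^b(X\times X)$;

\noindent$(iii)$ if $\Hom^\bullet(\Phi_K(F),\Phi_L(G)) = 0$ for all $F,G\in\D^b(X)$,
then $\Hom^\bullet(K,L)=0$.
\end{lemma}
\begin{proof}
Resolve $\CO_\Delta$ on the left by finite sums of line bundles $\CO_X(-k)\boxtimes\CO_X(-k)$
and discard the terms of degree less than $-2n$. As $\Ext^{2n+1}$ between coherent sheaves
on $X\times X$ vanishes, $\CO_\Delta$ is a direct summand of the remaining complex.
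So $\CO_\Delta$ is generated by finitely many objects $F_s\boxtimes G_s$ with $F_s,G_s\in\D^b(X)$.
Apply $K\circ-$ and use~\eqref{box}. This proves the first claim, hence $(i)$ and $(ii)$.
For $(iii)$ note that
$\Hom^\bullet(\Phi_K(F)\boxtimes G,L)\cong\Hom^\bullet(\Phi_K(F),\Phi_L(G^\vee))$.
\end{proof}

The proof also shows that generators exist. Indeed, every $F = \Phi_{\CO_\Delta}(F)$ in $\D^b(X)$
is generated by $\bigoplus F_s$, so $\alpha_i(\bigoplus F_s)$ generates $\CA_i$.

\section{The bar kernel}\label{sec-bar}

In this section tensor products, pullbacks, pushforwards and global sections of explicitly
given complexes are taken termwise.

\subsection{Rows and columns}

Choose a finite ordered affine open covering of $X$. Let $\Lambda$ be the corresponding
\v Cech resolution of $\CO_X$, with the associative product
$$
(xy)_{i_0\dots i_{p+q}} = x_{i_0\dots i_p}\,y_{i_p\dots i_{p+q}}.
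$$
It is a bounded DG $\CO_X$-algebra with flat quasicoherent terms. For a quasicoherent sheaf $F$
the complex $F\otimes\Lambda$ is the \v Cech resolution of $F$, so its terms have no higher
cohomology.

Let $E$ be a bounded complex of vector bundles. Consider the DG $\CO_X$-algebra
$$
\CEnd(E\oplus\CO_X)\otimes\Lambda =
\begin{pmatrix} \CC & M\\ N & \Lambda\end{pmatrix},
$$
where $\CC = \CEnd(E)\otimes\Lambda$, $M = E\otimes\Lambda$ and $N = E^\vee\otimes\Lambda$.
Thus $E\to M$ and $E^\vee\to N$ are quasiisomorphisms of bounded complexes of flat sheaves.
The DG-algebra $C = \Gamma(X,\CC)$ is the \v Cech model of $\RHom(E,E)$. It acts
$\CO_X$-linearly on $M$ from the left and on $N$ from the right. We need three properties
of these actions.

\begin{itemize}
\item[(A)] \emph{The maps $H^\bullet(C)\to\End^\bullet_{\D(X)}(M)$ and
$H^\bullet(C^\opp)\to\End^\bullet_{\D(X)}(N)$ are bijective.}
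After restriction to $E\subset M$ and $E^\vee\subset N$, this says that the global sections of
the \v Cech complex $\CC = \CHom(E,M) = \CHom(E^\vee,N)$ compute its hypercohomology.
\item[(B)] \emph{The product $M\otimes N\to\CC$ is a quasiisomorphism of $C$-bimodules.}
It is a bimodule map by associativity, and its composition with the quasiisomorphism
$E\otimes E^\vee\to M\otimes N$ is the \v Cech resolution of $\CEnd(E)$.
\item[(C)] \emph{The product $N\otimes M\to\Lambda$ factors through $N\otimes_C M$.}
This is associativity again.
\end{itemize}

\begin{remark}
The DG-algebra $C$ is quasiisomorphic to the one defined by injective resolutions.
Indeed, let $f:M\to I$ be a termwise injective quasiisomorphism to a bounded below complex of
injectives. Then $\End(I)\to\Hom(M,I)$ is a surjective quasiisomorphism of complexes, and
$C\to\Hom(M,I)$ is a quasiisomorphism by~(A). Hence the DG-algebra
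$\{(c,g)\in C\times\End(I) \mid fc = gf\}$ maps quasiisomorphically to both factors.
\end{remark}

\subsection{The construction}

\begin{proposition}\label{bar}
Let $E\in\D^b(X)$ and $C = \RHom(E,E)$. There is a distinguished triangle of kernels
$R\xrightarrow{\ \varepsilon\ }\CO_\Delta\to Q$ such that

\noindent$(i)$ $\End^\bullet(R)\cong\HOH^\bullet(C)$ as graded algebras;

\noindent$(ii)$ $\Tr(R)\cong\HOH_\bullet(C)$;

\noindent$(iii)$ $K\circ R = 0$ whenever $\Phi_K(E)=0$, and $\Phi_R(F) = 0$ whenever
$\Hom^\bullet(E,F)=0$;

\noindent$(iv)$ $\Phi_Q(E) = 0$ and $R\circ Q = 0$.
\end{proposition}
\begin{proof}
Represent $E$ by a bounded complex of vector bundles. The complex $M\boxtimes N$ is a
left $C^e$-module, so we have an exact functor commuting with direct sums
$$
\mu = -\otimes^{\mathbf L}_{C^e}(M\boxtimes N):\D(C^e)\to\D(X\times X),\qquad
\mu(C^e)\cong E\boxtimes E^\vee.
$$
Let $B\to C$ be the bar resolution. Recall that $B$ is a semifree bimodule, and that $B\to C$
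is a homotopy equivalence of left modules and also of right modules. Put
$$
R = \mu(C) = B\otimes_{C^e}(M\boxtimes N) = p_2^*N\otimes_C B\otimes_C p_1^*M.
$$
Using~(C), define $\varepsilon$ as the composition
$$
R\to p_2^*N\otimes_C p_1^*M\to\Delta_*(N\otimes_C M)\to\Delta_*\Lambda\cong\CO_\Delta,
$$
and let $Q$ be its cone.

Since $B$ is semifree, $R$ is h-flat and its terms are direct sums of terms of $M\boxtimes N$.
Hence the terms of $\Delta^*R$ are acyclic for $\Gamma$, those of $R\otimes p_2^*E$ for $p_{1*}$,
and those of $R\otimes p_1^*E^\vee$ for $p_{2*}$. These functors commute with direct sums and
have finite cohomological dimension. So the termwise computations below give the derived
functors, even though $R$ is an unbounded complex.

$(i)$ By~(A) and the K\"unneth formula, the map $\Hom^\bullet(U,V)\to\Hom^\bullet(\mu U,\mu V)$
is bijective for $U=V=C^e$. Every object of $\D(C^e)$ is obtained from $C^e$ by shifts, cones
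and arbitrary direct sums. As $C^e$ and $E\boxtimes E^\vee$ are compact, the map is therefore
bijective for $U = C^e$ and all $V$, and then for all $U$ and $V$. Take $U=V=C$.

$(ii)$ We have $\Gamma(X,\Delta^*R) = B\otimes_{C^e}\Gamma(X,M\otimes N)$, which by~(B) is
quasiisomorphic to $B\otimes_{C^e}C$.

$(iii)$ Both statements hold with $\mu(C^e)\cong E\boxtimes E^\vee$ in place of $R$, the first
by~\eqref{box}. They persist under shifts, cones and direct sums, so they hold for $R = \mu(C)$.

$(iv)$ We have $\Gamma(X,E\otimes N) = C$ as a right module and
$\Gamma(X,M\otimes E^\vee) = C$ as a left module. Therefore
\begin{align*}
\Phi_R(E) &= \Gamma(X,E\otimes N)\otimes_C B\otimes_C M = B\otimes_C M,\\
\Phi_{R^\tra}(E^\vee) &= N\otimes_C B\otimes_C\Gamma(X,M\otimes E^\vee) = N\otimes_C B.
\end{align*}
By associativity, the maps from these complexes to $E\otimes\Lambda = M$ and
$E^\vee\otimes\Lambda = N$ induced by $\varepsilon$ are those induced by $B\to C$.
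So they are homotopy equivalences, and $\Phi_Q(E) = \Phi_{Q^\tra}(E^\vee) = 0$.
By~\eqref{box} the second vanishing gives $(E\boxtimes E^\vee)\circ Q = 0$, whence
$R\circ Q=0$ as in~$(iii)$.
\end{proof}

\section{Projection kernels}\label{sec-proj}

\begin{definition}\label{def-proj}
Let $0 = D_m\to\dots\to D_1\to D_0 = \CO_\Delta$ be a chain in $\D^b(X\times X)$ and put
$P_i = \Cone(D_i\to D_{i-1})$. If $\Phi_{P_i}(\D^b(X))\subset\CA_i$ for all $i$,
we call the $P_i$ the {\sf projection kernels} of the decomposition.
\end{definition}

Applying such a chain to $F\in\D^b(X)$ we get the chain defining the $\alpha_i(F)$, so
$\Phi_{P_i}\cong\alpha_i$ on $\D^b(X)$. The kernels in~\cite[Theorem~3.7]{K1} are of this form.
Their existence was established in~\cite{K2}; it is also a direct consequence of
Proposition~\ref{bar}.

\begin{proposition}\label{exist}
A chain as in Definition~\ref{def-proj} exists and is unique up to isomorphism.
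\end{proposition}
\begin{proof}
Let $R_i\to\CO_\Delta\to Q_i$ be the triangle of Proposition~\ref{bar} for a generator of
$\CA_{>i} = \langle\CA_{i+1},\dots,\CA_m\rangle$, with $R_m=0$. Define inductively
$D_i = R_i\circ D_{i-1}$, so that $P_i = Q_i\circ D_{i-1}$. The functor $\Phi_{R_i}$ kills $\CA_i$
and $\Phi_{Q_i}$ kills $\CA_{>i}$. So they take an object of $\langle\CA_i,\CA_{>i}\rangle$ to its
components in $\CA_{>i}$ and $\CA_i$ respectively. By induction
$\Phi_{D_i}(\D^b(X))\subset\CA_{>i}$ and $\Phi_{P_i}(\D^b(X))\subset\CA_i$, and
$D_i\in\D^b(X\times X)$ by Lemma~\ref{thick}$(ii)$.

If $D'_i$, $P'_i$ come from another chain, then
$\Hom^\bullet(D_i,P'_i) = \Hom^\bullet(D'_i,P_i) = 0$ by Lemma~\ref{thick}$(iii)$.
So an isomorphism $D_{i-1}\cong D'_{i-1}$ extends to an isomorphism of the $i$-th triangles,
and uniqueness follows by induction.
\end{proof}

We will use one orthogonality property, which is~\cite[Corollary~3.10]{K1}.

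\begin{lemma}\label{orth}
If $i\ne j$, then $\Hom^\bullet(P_j,P_i\circ S) = 0$.
\end{lemma}
\begin{proof}
Let $\alpha_j^! = \Phi_{P_j^!}$ be the right adjoint of $\alpha_j$. By~\eqref{serre} and
Lemma~\ref{thick}$(i)$ it is enough to show that $\alpha_j^!\alpha_i = 0$ or
$\alpha_i\alpha_j^! = 0$. If $j>i$, the first holds because $\Hom^\bullet(\CA_j,\CA_i)=0$.
Let $j<i$. Since $\alpha_j$ kills $\CA_{>j}$, its right adjoint takes values in the right
orthogonal of $\CA_{>j}$. This is $\langle\CA_1,\dots,\CA_j\rangle$, which is killed by $\alpha_i$.
\end{proof}

\section{Hochschild homology and cohomology of a component}\label{sec-main}

Fix $i$, write $P = P_i$ and $D = D_{i-1}$, and consider the morphisms
\begin{equation}\label{roof}
\CO_\Delta\xleftarrow{\ a\ }D\xrightarrow{\ b\ }P.
\end{equation}
The cone of $a$ is generated by the $P_j$ with $j<i$, and the cone of $b$ by the $P_j$ with $j>i$.

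\begin{theorem}\label{main}
Let $X$ be a smooth projective variety, $\CA = \CA_i$ any component of a semiorthogonal
decomposition of $\D^b(X)$, and $P$ its projection kernel. Then there is an isomorphism of
graded algebras $\HOH^\bullet(\CA)\cong\Hom^\bullet(P,P)$, and there are isomorphisms of graded
vector spaces
$$
\HOH_\bullet(\CA)\cong\HH^\bullet(X\times X,P\otimes P^\tra)\cong\Hom^\bullet(P,P\circ S).
$$
\end{theorem}
\begin{proof}
Apply Proposition~\ref{bar} to a generator $E$ of $\CA$. For $j\ne i$ we have
$$
P\circ P_j = 0,\qquad P_j\circ R = 0,\qquad Q\circ P = 0,\qquad R\circ Q = 0.
$$
The first and the third follow from Lemma~\ref{thick}$(i)$, because $\Phi_P$ kills $\CA_j$ and
$\Phi_Q$ kills $\CA$. The other two are in Proposition~\ref{bar}.
Hence $a$, $b$ and $\varepsilon$ induce isomorphisms
\begin{equation}\label{idem}
\begin{aligned}
&P\xleftarrow{\ \sim\ }P\circ D\xrightarrow{\ \sim\ }P\circ P,
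&\qquad& R\circ P\xrightarrow{\ \varepsilon\circ\id\ }P,\\
&R\xleftarrow{\ \sim\ }D\circ R\xrightarrow{\ \sim\ }P\circ R,
&& R\circ R\xrightarrow{\ \id\circ\varepsilon\ }R.
\end{aligned}
\end{equation}

We begin with cohomology. The functor $-\circ R$ is bijective on $\End^\bullet(R)$, since
$\varepsilon$ gives a morphism from it to the identity functor which is invertible at $R$.
Likewise $-\circ P$ is bijective on $\End^\bullet(P)$, since $a$ and $b$ connect it with the
identity functor by morphisms invertible at $P$. Now consider the algebra homomorphisms
\begin{multline*}
\End^\bullet(R)\xrightarrow{\ -\circ P\ }\End^\bullet(R\circ P)
\xrightarrow{\ -\circ R\ }\End^\bullet(R\circ P\circ R)\\
\xrightarrow{\ -\circ P\ }\End^\bullet(R\circ P\circ R\circ P).
\end{multline*}
The composition of the first two is bijective because $P\circ R\cong R$, and the composition of
the last two is bijective because $R\circ P\cong P$. So the middle map is bijective, and then so
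is the first. Thus $\HOH^\bullet(\CA)\cong\End^\bullet(R)\cong\End^\bullet(P)$.

For homology, Proposition~\ref{bar}$(ii)$, \eqref{idem} and~\eqref{cyc} give
\begin{multline*}
\HOH_\bullet(\CA)\cong\Tr(R)\cong\Tr(P\circ R)\cong\Tr(R\circ P)\cong\Tr(P)\\
\cong\Tr(P\circ P)\cong\HH^\bullet(X\times X,P\otimes P^\tra).
\end{multline*}
Finally, by Lemma~\ref{orth} the functor $\Hom^\bullet(-,P\circ S)$ takes $a$ and $b$ to
isomorphisms. So $\Hom^\bullet(P,P\circ S)\cong\Hom^\bullet(\CO_\Delta,P\circ S)$, which is
$\Tr(P)$ by~\eqref{serre}.
\end{proof}

\section{Additivity}\label{sec-add}

We conclude by decomposing $\HOH_\bullet(X) = \Hom^\bullet(\CO_\Delta,S)$ into the Hochschild
homology of the components. In this section all kernels lie in $\D^b(X\times X)$, and the
identity morphism of a kernel is denoted by the same letter as the kernel.

\subsection{The action of a kernel on Hochschild homology}

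Put $K^* = (K^\vee\otimes p_1^*\omega_X[n])^\tra$. The definitions give an isomorphism
$S\circ K^*\cong K^!\circ S$, natural in $K$. The formula for the restriction of a convolution to
the diagonal and Grothendieck duality identify both $\Delta^!(L\circ K^*)$ and
$(\Delta^*(K\circ L^!))^\vee$ with $p_{1*}(L\otimes K^\vee)$. So we have isomorphisms
$$
\Hom(\CO_\Delta,L\circ K^*)\cong\Hom(K,L)\cong\Hom(K\circ L^!,\CO_\Delta),
$$
natural in $K$ and $L$. Let $\lambda_K:\CO_\Delta\to K\circ K^*$ and
$\rho_K:K\circ K^!\to\CO_\Delta$ correspond to the identity of $K$, and let $\sigma_K$ be the
morphism $K\circ S\circ K^*\cong K\circ K^!\circ S\to S$ given by $\rho_K$.
By naturality, for every $u:K\to L$ we have
\begin{equation}\label{dinat}
(u\circ K^*)\lambda_K = (L\circ u^*)\lambda_L,\qquad
\sigma_K(K\circ S\circ u^*) = \sigma_L(u\circ S\circ L^*).
\end{equation}
Define
\begin{align*}
\gamma_K&:\HOH_\bullet(X)\to\Hom^\bullet(K,K\circ S), & \gamma_K(h) &= K\circ h,\\
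t_K&:\Hom^\bullet(K,K\circ S)\to\HOH_\bullet(X), & t_K(f) &= \sigma_K(f\circ K^*)\lambda_K.
\end{align*}
Then $\phi_K = t_K\gamma_K$ is the endomorphism of $\HOH_\bullet(X)$ attached to $K$
in~\cite[\S6]{K1}. For $K = \CO_\Delta$ the morphisms $\lambda_K$ and $\sigma_K$ are
isomorphisms, and as usual the duality is normalized so that $t_{\CO_\Delta} = \id$.

For $u:K\to L$, $h\in\HOH_\bullet(X)$ and $g\in\Hom^\bullet(L,K\circ S)$ we have
\begin{equation}\label{rules}
(u\circ S)\gamma_K(h) = \gamma_L(h)u,\qquad t_K(gu) = t_L((u\circ S)g).
\end{equation}
The first equality is the bifunctoriality of convolution. In the second, by~\eqref{dinat},
both sides are equal to $\sigma_K(g\circ u^*)\lambda_L$.

\subsection{The decomposition}

\begin{theorem}\label{add}
The map
$$
(\gamma_{P_1},\dots,\gamma_{P_m}):\HOH_\bullet(X)\to
\bigoplus_{i=1}^m\Hom^\bullet(P_i,P_i\circ S)\cong\bigoplus_{i=1}^m\HOH_\bullet(\CA_i)
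$$
is an isomorphism with inverse $\sum t_{P_i}$. Consequently the $\phi_{P_i}$ are orthogonal
idempotents with sum~$\id$, and $\Im\phi_{P_i} = \bigcap_{j\ne i}\Ker\gamma_{P_j}$.
This subspace depends only on the subcategory $\CA_i$.
\end{theorem}
\begin{proof}
If $\Phi_K(\D^b(X))\subset\CA_i$ and $j\ne i$, then $\gamma_{P_j}t_K = 0$, because
$\gamma_{P_j}(t_K(f))$ factors through $P_j\circ K\circ K^* = 0$. In particular
$\gamma_{P_j}t_{P_i} = 0$.

Let us show that $\gamma_Pt_P = \id$ for $P = P_i$, using the notation~\eqref{roof}.
By Lemma~\ref{orth} we have $\Hom^\bullet(K,L\circ S) = 0$ when $K,L$ are $P,\Cone(b)$ in either
order, or $D,\Cone(a)$ in either order. So for $f\in\Hom^\bullet(P,P\circ S)$ we can successively
find $g\in\Hom^\bullet(P,D\circ S)$ and $g'\in\Hom^\bullet(\CO_\Delta,D\circ S)$ with
$$
f = (b\circ S)g,\qquad gb = g'a.
$$
By~\eqref{rules}, $h := t_P(f) = t_D(gb) = t_D(g'a) = (a\circ S)g'$. Therefore
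$(a\circ S)\gamma_D(h) = ha = (a\circ S)gb$. By the same vanishings we may cancel $a\circ S$,
so $\gamma_D(h) = gb$. Then $\gamma_P(h)b = (b\circ S)gb = fb$, and cancelling $b$ we get
$\gamma_P(h) = f$.

Thus $\sum t_{P_i}$ is a right inverse of $(\gamma_{P_1},\dots,\gamma_{P_m})$. It is an inverse,
since the chain of Definition~\ref{def-proj} and Lemma~\ref{orth} give
$$
\dim\HOH_\bullet(X)\le\sum_{i,j}\dim\Hom^\bullet(P_j,P_i\circ S) =
\sum_i\dim\Hom^\bullet(P_i,P_i\circ S)<\infty.
$$
Hence $\phi_{P_i} = t_{P_i}\gamma_{P_i}$ is the projector onto the $i$-th summand, which is
$\Im t_{P_i} = \bigcap_{j\ne i}\Ker\gamma_{P_j}$. For the last claim we argue as
in~\cite[Lemma~7.4]{K1}. By the first paragraph this summand is the sum of the spaces $\Im t_K$
over all $K$ with $\Phi_K(\D^b(X))\subset\CA_i$, and this description involves only $\CA_i$.
\end{proof}

\end{document}
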